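\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stability and second-order convergence of the classical consistent splitting scheme for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the consistent splitting scheme with the standard BDF2 formula and second-order pressure extrapolation is unconditionally stable for the Stokes equations with no-slip conditions. The result holds on every bounded $C^1$ domain and every finite time interval, and the bounds are uniform in time for small steps. For regular solutions of the Navier--Stokes equations we obtain second-order convergence of the velocity in $\ell^\infty(H^1)$ and of the pressure in $\ell^\infty(L^2)$, as conjectured by Guermond and Shen. Earlier second-order results on general domains required modified difference formulas. We rewrite the scheme as a transmission problem between the two Helmholtz components of the velocity, and show that its Steklov--Poincar\'e operator becomes coercive after a rotation of Hilbert transform type. A damped variant is shown to be stable and of second order on every Lipschitz domain.
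\end{abstract}

\noindent\textbf{Keywords:} consistent splitting; Navier--Stokes equations; unconditional stability; hidden coercivity; Steklov--Poincar\'e operators.

\section{Introduction}\label{sec:intro}

Splitting schemes are standard tools for incompressible flow, since they replace the saddle point problem in each time step by separate elliptic problems for the velocity and the pressure. The price is a splitting error near the walls, which lowers the order of the usual projection methods. We refer to~\cite{GMS} for a survey.

The consistent splitting schemes of Guermond and Shen~\cite{GS} and of Johnston and Liu~\cite{JL} were designed to remove this loss. They build on the pressure boundary conditions of~\cite{OID,KIO}. Guermond and Shen analysed the first-order scheme. They conjectured, on numerical evidence, that the second-order scheme is stable and fully second-order accurate for the velocity gradient and the pressure; see~\cite{GS} and~\cite[Section~5]{GMS}.

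Several partial answers are known. Normal mode calculations in flat geometries~\cite{OID,JL} and computations~\cite{LLP10} support the conjecture. Liu, Liu and Pego~\cite{LLP} proved stability of the first-order scheme on $C^3$ domains. Their commutator estimate bounds the pressure gradient by roughly $1/\sqrt2$ times the viscous term. This does not suffice at second order, where the extrapolation can amplify the pressure by a factor of three. Huang and Shen~\cite{HS23,HS25} obtained stable schemes of orders two to four from the same estimate, by expanding the difference formulas about a time several steps ahead. Their results do not include the standard formula, and the commutator estimate fails at corners~\cite{CP}. To our knowledge, the conjecture has remained open even for the Stokes equations on general smooth domains.

The purpose of this paper is to establish the following.
\begin{itemize}
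\item The original second-order scheme is stable for the Stokes equations on all bounded $C^1$ domains, in any dimension.
\item For regular Navier--Stokes solutions and accurate starting values, the velocity in $H^1$ and the pressure in $L^2$ converge with order two, uniformly over the time steps.
\item Both statements hold on all Lipschitz domains if one damping term is added to the extrapolation.
\end{itemize}
We consider time discretizations only. The undamped scheme on domains with general corners is not settled here.

Our starting point is an idea used by Engstr\"om and Hansen~\cite{EH} for space-time domain decomposition. They reduce a parabolic transmission problem to an equation for a sum of two time-dependent Steklov--Poincar\'e operators. This sum becomes coercive when the test function is multiplied by $\cos(\varphi)I-\sin(\varphi)\mathcal H$, with $\mathcal H$ the temporal Hilbert transform. The multiplier goes back to Kaplan~\cite{Kaplan} and Fontes~\cite{Fontes}.

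In our setting the two subdomains are replaced by the solenoidal and the gradient part of the velocity. The divergence acts as the trace and the pressure as the flux. After a transform in time, the scheme is governed by
\[
(1-\zeta)^2S_1+S_2,\qquad |\zeta|\le1,
\]
where the factor in front of $S_1$ comes from the extrapolation. This factor turns $S_1$ too far for an argument based on angles alone. We therefore prove a version of the rotated coercivity with exact constants. It reduces stability to a stationary condition: the square of a parameter-dependent inf-sup constant should be at least $8/17$. On $C^1$ domains, this square is asymptotically at least $1/2$.

Section~\ref{sec:prob} states the assumptions and the schemes. Sections~\ref{sec:prel} and~\ref{sec:infsup} treat the inf-sup constant. The Steklov--Poincar\'e operators are studied in Section~\ref{sec:SP}. Stability is proved in Section~\ref{sec:stab} and convergence in Section~\ref{sec:NS}. The constants $c,C>0$ may change from line to line, but never depend on the time step.

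\section{Problem setting}\label{sec:prob}

We consider the equations
\begin{equation}\label{eq:NS}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and the Stokes equations, in which the convection term is omitted. The viscosity has been scaled to one.

\begin{assumption}\label{ass:lip}
The domain $\Omega\subset\R^d$, $d\ge2$, is bounded, connected and Lipschitz.
\end{assumption}

This is assumed throughout. The next assumption is needed only for the undamped scheme.

\begin{assumption}\label{ass:flat}
Every boundary point is the centre of a ball in which $\Omega$ coincides, after a rigid motion, with a set $\{(x',y):y>b(x')\}$, where $b:\R^{d-1}\to\R$ has Lipschitz constant at most $\ell=1/125$.
\end{assumption}

\begin{example}
Every bounded $C^1$ domain satisfies Assumption~\ref{ass:flat}.
\end{example}

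We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ inner products and norms, and set
\[
V=H^1_0(\Omega)^d,\quad V^0=\{v\in V:\dv v=0\},\quad Z=\Bigl\{q\in L^2(\Omega):\int_\Omega q=0\Bigr\},\quad Z^1=Z\cap H^1(\Omega).
\]
The norm on $V$ is $\|\nabla\cdot\|$. Let $Q$ be the orthogonal projection of $L^2(\Omega)^d$ onto $\nabla H^1(\Omega)$, and let $P=I-Q$. Define $\Phi w\in Z^1$ by $\nabla\Phi w=Qw$, so that applying $\Phi$ means solving one Neumann problem. For a step $\tau>0$ put $t_n=n\tau$ and
\[
Du^n=\frac{3u^n-4u^{n-1}+u^{n-2}}{2\tau}.
\]

\medskip\noindent\textbf{Consistent splitting scheme.}
\emph{Fix $\lambda\in[0,1)$. Let $u^0,u^1\in L^2(\Omega)^d$ and $p^0,p^1\in Z^1$ be given, and set $p_*^1=p^1$. For $n\ge2$, compute $p_*^n\in Z$, $u^n\in V$ and $p^n\in Z$ from}
\begin{equation}\label{eq:scheme}
\left\{\begin{aligned}
p_*^n&=2p^{n-1}-p^{n-2}-\lambda(p^{n-1}-p_*^{n-1})+h^n,\\
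Du^n-\Delta u^n+\nabla p_*^n&=f^n,\\
p^n&=p_*^n+\Phi Du^n-\dv u^n+g^n.
\end{aligned}\right.
\end{equation}

In the method itself $g^n=h^n=0$. These terms are included to represent defects in the analysis. For the Stokes equations $f^n=f(t_n)$. For~\eqref{eq:NS} we take
\begin{equation}\label{eq:conv}
f^n=f(t_n)-(u_*^n\cdot\nabla)u_*^n,\qquad u_*^n=2u^{n-1}-u^{n-2}.
\end{equation}
The choice $\lambda=0$ is the classical scheme of~\cite{GS}. We call the scheme damped if $\lambda>0$.

\begin{remark}
Suppose that $u^n\in H^2(\Omega)^d$, $p_*^n\in Z^1$ and $g^n=0$. Applying $Q$ to the second equation turns the third into $\nabla p^n=Q(f^n+\Delta u^n-\nabla\dv u^n)$. This is the pressure Poisson equation used in~\cite{JL,LLP,HS23}.
\end{remark}

\section{Preliminaries}\label{sec:prel}

All spaces are complexified. Forms are antilinear in the second argument, and $a[v]$ abbreviates $a(v,v)$. With $\curl v=(\nabla v-\nabla v^{\mathrm T})/\sqrt2$, integration by parts gives
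\[
(\nabla u,\nabla v)=(\curl u,\curl v)+(\dv u,\dv v)\quad\text{for }u,v\in V.
\]
For $q\in Z$, let $\phi_q\in Z^1$ solve $(\nabla\phi_q,\nabla\chi)=(q,\chi)$ for all $\chi\in H^1(\Omega)$. Put $\|q\|_{-1}=\|\nabla\phi_q\|$. Then $Qv=-\nabla\phi_{\dv v}$ for $v\in V$.

We use three known facts about bounded Lipschitz domains. First, Bogovski\u{\i}'s operator $R:Z\to V$ is linear and satisfies
\begin{equation}\label{eq:bog}
\dv Rq=q,\qquad\|\nabla Rq\|\le C\|q\|,\qquad\|Rq\|\le C\|q\|_{-1};
\end{equation}
see~\cite{GHH,MSW}. Second, $\|\nabla\phi_q\|_{H^{1/4}}\le C\|q\|$; see~\cite{Savare}. Third, $H^{1/4}(\Omega)$ is the interpolation space of exponent $1/4$ between $L^2(\Omega)$ and $H^1_0(\Omega)$; see~\cite{McLean}.

For $\sigma>0$ we introduce the following norms for velocities, divergences and pressures:
\begin{gather*}
\|v\|_\sigma^2=\|\nabla v\|^2+\sigma\|v\|^2,\qquad |q|_\sigma^2=\|q\|^2+\sigma\|q\|_{-1}^2,\\
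[p]_\sigma^2=\min\bigl\{\|p_0\|^2+\sigma^{-1}\|\nabla p_1\|^2:\ p=p_0+p_1,\ p_1\in H^1(\Omega)\bigr\}.
\end{gather*}
Let $\|\cdot\|_{\sigma,*}$ be the norm on $V^*$ dual to $\|\cdot\|_\sigma$. By the Riesz theorem,
\begin{equation}\label{eq:dual}
\|f\|_{\sigma,*}^2=\min\bigl\{\|G\|^2+\sigma^{-1}\|w\|^2:\ f=\dv G+w\bigr\}.
\end{equation}
For $p,q\in Z$, the definitions and Poincar\'e's inequality yield
\begin{equation}\label{eq:easy}
|(p,q)|\le[p]_\sigma|q|_\sigma,\qquad\|\nabla p\|_{\sigma,*}\le[p]_\sigma,\qquad\|p\|\le C(1+\sigma^{1/2})[p]_\sigma.
\end{equation}
The relevant inf-sup constant is
\[
\beta(\sigma)=\inf_{0\ne p\in Z}\frac{\|\nabla p\|_{\sigma,*}}{[p]_\sigma}\le1.
\]
It also measures the quality of the Cahouet--Chabard preconditioner~\cite{CC}, whose relation to splitting schemes is discussed in~\cite{Turek}. The next lemma is known~\cite{MSW}.

\begin{lemma}\label{lem:beta}
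One has $\inf_{\sigma>0}\beta(\sigma)>0$. For every $q\in Z$ and $\sigma>0$ there is a $v\in V$ with $\dv v=q$ and $\|v\|_\sigma\le|q|_\sigma/\beta(\sigma)$.
\end{lemma}
\begin{proof}
Given $p\in Z$, the Riesz theorem in $(Z,|\cdot|_\sigma)$ provides $q\in Z$ with $p=q+\sigma\phi_q$. Thus $[p]_\sigma\le|q|_\sigma$. By~\eqref{eq:bog},
\[
|q|_\sigma^2=(p,\dv Rq)\le C\|\nabla p\|_{\sigma,*}|q|_\sigma,
\]
which proves the first claim. For a given $q\in Z$, the functional $\nabla p\mapsto-(p,q)$ on $\nabla Z\subset V^*$ has norm at most $|q|_\sigma/\beta(\sigma)$, by~\eqref{eq:easy}. A Hahn--Banach extension is represented by the required $v$.
\end{proof}

The following lifting is needed only for the pressure estimate.

\begin{lemma}\label{lem:lift}
For every $q\in Z$ and $\varepsilon>0$ there is a $v\in V$ with $\dv v=q$ and
\[
\|Pv\|+\varepsilon\|\nabla v\|\le C(\varepsilon+\varepsilon^{1/4})\|q\|.
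\]
\end{lemma}
\begin{proof}
Let $w=-\nabla\phi_q$. By the second and third facts above, there is a $w_\varepsilon\in V$ with $\|w-w_\varepsilon\|+\varepsilon\|\nabla w_\varepsilon\|\le C\varepsilon^{1/4}\|q\|$. Take $v=w_\varepsilon+R(q-\dv w_\varepsilon)$. Since $\|q-\dv w_\varepsilon\|_{-1}\le\|w-w_\varepsilon\|$ and $\|Pv\|\le\|v-w\|$, the bound follows from~\eqref{eq:bog}.
\end{proof}

\section{The inf-sup constant for large parameters}\label{sec:infsup}

In this section the quantities $[p]_\sigma$ and $\|\nabla p\|_{\sigma,*}$ are also used on unbounded domains, with the same definitions.

\begin{lemma}\label{lem:graph}
Let $U=\{(x',y):y>b(x')\}$ with $|\nabla b|\le\ell<1/\sqrt2$. For all $p\in L^2(U)$ and $\sigma>0$,
\[
[p]_\sigma\le K_\ell\|\nabla p\|_{\sigma,*},\qquad K_\ell=\frac{\sqrt2\,(1+\ell)^2}{1-\sqrt2\,\ell}.
\]
\end{lemma}
\begin{proof}
First let $b=0$. After a Fourier transform in $x'$, it suffices to consider one frequency, of modulus $k>0$. Put $\mu=(k^2+\sigma)^{1/2}$ and $E(y)=e^{-\mu y}$. Let $G_D$ and $G_N$ be the inverses of $\mu^2-\partial_y^2$ on $(0,\infty)$ with Dirichlet and Neumann conditions. Their kernels are $(e^{-\mu|y-y'|}\mp e^{-\mu(y+y')})/(2\mu)$, so $G_Np-G_Dp=\mu^{-1}(p,E)E$.

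The minimizer in the definition of $[p]_\sigma$ is $p_1=\sigma G_Np$, which gives
\[
[p]_\sigma^2=\|p\|^2-\sigma(G_Np,p).
\]
The tangential components of $\nabla p$ contribute $k^2(G_Dp,p)$ to $\|\nabla p\|_{\sigma,*}^2$. By the one-dimensional form of~\eqref{eq:dual}, the normal component contributes
\[
\min_{p_1\in H^1(0,\infty)}\bigl(\|p-p_1\|^2+\mu^{-2}\|p_1'\|^2\bigr)=\|p\|^2-\mu^2(G_Np,p).
\]
Consequently,
\begin{equation}\label{eq:half}
\|\nabla p\|_{\sigma,*}^2=[p]_\sigma^2-\frac{k^2}{\mu}|(p,E)|^2.
\end{equation}
The function $\psi=(\mu/k)e^{-ky}-E$ satisfies $k^2\psi-\psi''=\sigma E$ and $\psi'(0)=0$. Hence
\[
\sigma(p_1,E)=k^2(p_1,\psi)+(p_1',\psi'),\qquad k^2\|\psi\|^2+\|\psi'\|^2=\sigma(E,\psi).
\]
The Cauchy--Schwarz inequality now gives
\[
|(p,E)|^2\le[p]_\sigma^2\,(E,E+\psi)=\frac{\mu}{k(\mu+k)}[p]_\sigma^2.
\]
As $k/(\mu+k)\le1/2$, the claim for $b=0$ follows from~\eqref{eq:half}, with constant $\sqrt2$.

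For general $b$, let a tilde denote composition with the measure preserving map $(x',y)\mapsto(x',y+b(x'))$. For $v=(v',v_d)\in H^1_0(U)^d$ we have
\[
(\tilde p,\dv\tilde v)=(p,\dv v)+(\tilde p,\nabla b\cdot\partial_y\tilde v').
\]
In the last term, split $\tilde p=p_0+p_1$ optimally and integrate the $p_1$ part by parts in $y$. Since $\nabla b$ is independent of $y$, this term is at most $\ell[\tilde p]_\sigma\|\tilde v\|_\sigma$ in modulus. Also $\|v\|_\sigma\le(1+\ell)\|\tilde v\|_\sigma$. The half-space bound therefore yields
\[
[\tilde p]_\sigma\le\sqrt2\bigl((1+\ell)\|\nabla p\|_{\sigma,*}+\ell[\tilde p]_\sigma\bigr).
\]
It remains to note that $[p]_\sigma\le(1+\ell)[\tilde p]_\sigma$.
\end{proof}

\begin{lemma}\label{lem:large}
If Assumption~\ref{ass:flat} holds, then there is a $\sigma_0>0$ such that $\beta(\sigma)^2\ge8/17$ for all $\sigma\ge\sigma_0$.
\end{lemma}
\begin{proof}
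For $\ell=1/125$ one has $K_\ell^2<2.12<17/8$. It is thus enough to consider a sequence $\sigma\to\infty$ and elements $p=p_\sigma\in Z$ with $[p]_\sigma=1$, and to prove that
\begin{equation}\label{eq:goal}
1\le K_\ell^2\|\nabla p\|_{\sigma,*}^2+o(1)
\end{equation}
along a subsequence.

We first remove the smooth part of $p$, which cannot be localized. In the optimal splitting $p=p_0+p_1$, the function $p_1$ has mean zero. Hence $\sigma^{-1/2}p_1$ is bounded in $H^1(\Omega)$. Along a subsequence, $\sigma^{-1/2}p$ therefore converges in $L^2$ to some $\varpi\in Z^1$. Put $r=p-\sigma^{1/2}\varpi$, so that $\sigma^{-1/2}\|r\|\to0$.

Write $\nabla p=\dv G+w$ optimally as in~\eqref{eq:dual}. Then $G$ and $\sigma^{-1/2}w$ are bounded in $L^2$, and the equation shows that $\sigma^{-1/2}w\rightharpoonup\nabla\varpi$. With $w_r=w-\sigma^{1/2}\nabla\varpi$ we get $\nabla r=\dv G+w_r$ and
\begin{equation}\label{eq:removed}
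\|G\|^2+\sigma^{-1}\|w_r\|^2=\|\nabla p\|_{\sigma,*}^2-\|\nabla\varpi\|^2+o(1).
\end{equation}

Next, cover $\overline\Omega$ by finitely many balls $B_j$ in which $\Omega$ coincides with a rigid image $U_j$ of a domain from Lemma~\ref{lem:graph}. For an interior ball, $U_j$ is a half-space containing it. Choose real $\chi_j\in C_c^\infty(B_j)$ with $\sum_j\chi_j^2=1$ on $\overline\Omega$. In $U_j$,
\[
\nabla(\chi_jr)=\dv(\chi_jG)+\chi_jw_r+(r\nabla\chi_j-G\nabla\chi_j),
\]
and the last bracket has $L^2$ norm $o(\sigma^{1/2})$. By Lemma~\ref{lem:graph}, \eqref{eq:dual} and~\eqref{eq:removed}, there are splittings $\chi_jr=r_{0j}+r_{1j}$ on $U_j$ with
\[
\sum_j\bigl(\|r_{0j}\|^2+\sigma^{-1}\|\nabla r_{1j}\|^2\bigr)\le K_\ell^2\bigl(\|\nabla p\|_{\sigma,*}^2-\|\nabla\varpi\|^2\bigr)+o(1).
\]
In particular, $\sigma^{-1/2}\|r_{1j}\|\le\sigma^{-1/2}(\|r\|+\|r_{0j}\|)\to0$.

Put $r_i=\sum_j\chi_jr_{ij}$ on $\Omega$, for $i=0,1$. Then $r=r_0+r_1$, and the pointwise Cauchy--Schwarz inequality gives
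\[
\|r_0\|^2\le\sum_j\|r_{0j}\|^2,\qquad\sigma^{-1}\|\nabla r_1\|^2\le\sum_j\sigma^{-1}\|\nabla r_{1j}\|^2+o(1).
\]
Moreover, $\sigma^{-1/2}r_1\rightharpoonup0$ in $H^1(\Omega)$. The splitting $p=r_0+(r_1+\sigma^{1/2}\varpi)$ thus yields
\[
1\le\|r_0\|^2+\sigma^{-1}\|\nabla r_1\|^2+\|\nabla\varpi\|^2+o(1).
\]
Since $K_\ell\ge1$, this proves~\eqref{eq:goal}.
\end{proof}

\begin{remark}
On a $C^1$ domain $\ell$ can be taken arbitrarily small, and the proof gives $\liminf_{\sigma\to\infty}\beta(\sigma)^2\ge1/2$. For $\sigma=0$, the value $1/2$ is familiar from the spectrum of the Stokes Schur complement on smooth domains~\cite{Crouzeix}.
\end{remark}

\section{Time-discrete Steklov--Poincar\'e operators}\label{sec:SP}

Suppose that all starting values vanish and that $h^n=0$. We pass to generating functions, such as $u=\sum_nu^n\zeta^n$, and set
\[
\eta=1-\zeta,\qquad s=\frac{\eta(2+\eta)}{2\tau},\qquad\kappa=\frac{\eta^2}{1-\lambda\zeta}.
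\]
Then $D$ becomes multiplication by $s$, and $p_*=(1-\kappa)p$. The scheme reads
\begin{equation}\label{eq:M}
M(\zeta)(u,p):=\bigl((s-\Delta)u+(1-\kappa)\nabla p,\ \kappa p-s\Phi u+\dv u\bigr)=(f,g),
\end{equation}
where $M(\zeta):V\times Z\to V^*\times Z$. We split the form of $s-\Delta$ into
\[
a_1^s(u,v)=(\curl u,\curl v)+s(Pu,Pv),\qquad a_2^s(u,v)=(\dv u,\dv v)+s(Qu,Qv).
\]
Pair the second component of~\eqref{eq:M} with $\dv v$, and subtract the result from the weak form of the first. As $\dv V=Z$, this shows that~\eqref{eq:M} is equivalent to the transmission problem
\begin{equation}\label{eq:TP}
\left\{\begin{aligned}
a_1^s(u,v)-(p,\dv v)&=\langle f+\nabla g,v\rangle,\\
a_2^s(u,v)+\kappa(p,\dv v)&=(g,\dv v)
\end{aligned}\right.\qquad\text{for all }v\in V.
\end{equation}

For the rest of this section, let $|\zeta|\le1$ and $\zeta\ne1$. By complex conjugation we may assume that $\Im\eta\ge0$. We write
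\[
\eta=\rho e^{\ii\alpha},\qquad s=|s|e^{2\ii\varphi},\qquad\text{where }0\le\alpha<\pi/2,\quad0<\rho\le2\cos\alpha\le\pi-2\alpha.
\]
The angle $2\varphi-\alpha=\arg(2+\eta)$ is nonnegative. It is at most $\alpha/2$, because $\rho\le2$, and its tangent is at most $\rho/2$. Therefore
\begin{equation}\label{eq:angles}
\alpha\le2\varphi\le\min\{3\alpha/2,\pi/2\},\qquad\alpha+2\varphi\le\pi-\rho/2,\qquad\rho\le\tau|s|\le2\rho.
\end{equation}
Moreover, $\kappa=\eta/(\lambda+(1-\lambda)/\eta)$. Since $\Re(1/\eta)\ge1/2$, this denominator has real part at least $1/2$. Its imaginary part lies in $[-(1-\lambda)/\rho,0]$. Hence
\begin{equation}\label{eq:kappa}
|\kappa|\le2\rho,\qquad\alpha\le\arg\kappa\le\alpha+2(1-\lambda)/\rho.
\end{equation}

The basic form of the rotated coercivity is the identity
\begin{equation}\label{eq:rot}
\Re\bigl(e^{-\ii\varphi}a_j^s[v]\bigr)=\cos(\varphi)\,a_j^{|s|}[v],\qquad j=1,2.
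\end{equation}
On $V^0$ we have $a_1^{|s|}[v]=\|v\|_{|s|}^2$. By the Lax--Milgram lemma and~\eqref{eq:bog}, each $q\in Z$ thus has a unique extension $Fq\in V$ with
\[
\dv Fq=q,\qquad a_1^s(Fq,v)=0\quad\text{for all }v\in V^0,
\]
and $\|Fq\|_{|s|}\le C|q|_{|s|}$. We define the Steklov--Poincar\'e forms on $Z$ by
\[
S_j(q,q')=a_j^s(Fq,v),\qquad\text{where }v\in V,\ \dv v=q'.
\]
They do not depend on the choice of $v$. With a constant $C_1\ge1$ depending only on $\Omega$, they satisfy
\begin{equation}\label{eq:S}
S_2[q]=\|q\|^2+s\|q\|_{-1}^2,\qquad|S_j(q,q')|\le C_1|q|_{|s|}|q'|_{|s|}.
\end{equation}

We need to know how much of the coercivity of $S_2$ is lost when $\eta^2S_1$ is added. The next lemma gives an explicit bound for a family of rotations.

\begin{lemma}\label{lem:sharp}
Let $\Im s>0$ and $\sigma>0$. Put $\xi=s/\sigma$ and $m=(1-\bar\xi)/(\ii\Im\xi)$. Then, for all $q\in Z$,
\[
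\Re\bigl(m(\eta^2S_1+S_2)[q]\bigr)\ge\Bigl(1-\Gamma^2\bigl(\beta(\sigma)^{-2}-1\bigr)\Bigr)|q|_\sigma^2,\qquad\Gamma=\Im\bigl(m\eta\sqrt\xi\bigr).
\]
\end{lemma}
\begin{proof}
The multiplier satisfies $\Re m=\Re(m\xi)=1$. Hence $\Re(mS_2[q])=|q|_\sigma^2$.

Let $u=Fq$, and let $v$ be the extension of $q$ from Lemma~\ref{lem:beta}. Since $a_2^\sigma[v]=|q|_\sigma^2$, we have
\[
a_1^\sigma[v]\le L:=\bigl(\beta(\sigma)^{-2}-1\bigr)|q|_\sigma^2.
\]
Set $X=\|\curl u\|^2$, $Y=\sigma\|Pu\|^2$ and $z=S_1[q]$. The representation $z=a_1^s(u,u)=X+\xi Y$ gives $\Re(\overline{m\xi}\,z)=X+|\xi|^2Y$. The representation $z=a_1^s(u,v)$ and the Cauchy--Schwarz inequality give
\[
|z|^2\le(X+|\xi|^2Y)\,a_1^\sigma[v]\le L\Re\bigl(\overline{m\xi}\,z\bigr).
\]
Thus $z$ lies in the disc with centre $Lm\xi/2$ and radius $L|m\xi|/2$. It follows that
\[
\Re(m\eta^2z)\ge\frac L2\bigl(\Re(m^2\eta^2\xi)-|m^2\eta^2\xi|\bigr)=-L\Gamma^2.\qedhere
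\]
\end{proof}

\begin{remark}
In continuous time one has $s=\ii\omega$, and the choice $\sigma=|\omega|$ gives $m=1-\ii\operatorname{sgn}\omega$. Multiplying a form by $m$ then means testing with $(I-\mathcal H)v$. Up to a constant, this is the rotation in~\cite{EH} with angle $\pi/4$. In contrast to the multipliers of Nevanlinna and Odeh~\cite{NO}, it is neither local nor causal in time.
\end{remark}

\begin{lemma}\label{lem:number}
If $\alpha\ge\pi/4$ and $\sigma=4|s|$, then $\Gamma^2\le7/8$ and $|m|\le5\sqrt2$.
\end{lemma}
\begin{proof}
Here $\xi=e^{2\ii\varphi}/4$, and $\pi/4\le2\varphi\le\pi/2$ by~\eqref{eq:angles}. Thus $|m|\le5/\sin2\varphi\le5\sqrt2$. Furthermore,
\[
\Gamma=\rho\,\frac{\frac12\cos(\alpha-\varphi)-2\cos(\alpha+\varphi)}{\sin2\varphi}
=\rho\Bigl(\frac{5\sin\alpha}{4\cos\varphi}-\frac{3\cos\alpha}{4\sin\varphi}\Bigr).
\]
If $\Gamma\le0$, the bounds $\rho\le\sqrt2$, $\alpha\ge\pi/4$ and $\varphi\ge\pi/8$ give
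\[
|\Gamma|\le\frac{3}{4\sin(\pi/8)}-\frac54<0.72.
\]

Let $\Gamma>0$ and put $\theta=\pi-2\alpha\in(0,\pi/2]$. From $\rho\le2\cos\alpha$ we obtain
\begin{equation}\label{eq:Gamma}
\Gamma\le\frac{5\sin\theta}{4\cos\varphi}-\frac{3(1-\cos\theta)}{4\sin\varphi},
\end{equation}
where the right-hand side increases with $\varphi$. If $\cos\theta\ge3/4$, we replace $\varphi$ by $\pi/4$. The resulting expression increases with $\theta$ in this range, so
\[
\Gamma\le\sqrt2\,(5\sqrt7-3)/16<0.91.
\]

Finally, let $\cos\theta\le3/4$. For fixed $\alpha$, the angle $\varphi$ increases with $\rho$. At $\rho=2\cos\alpha$ one has $\zeta=e^{-\ii\theta}$ and $\tau s=(1-\cos\theta)^2+\ii\sin\theta\,(2-\cos\theta)$. Hence
\[
\cot2\varphi\ge\tan(\theta/2)\,\frac{1-\cos\theta}{2-\cos\theta}\ge\frac1{5\sqrt7}.
\]
This implies $\cos2\varphi\ge1/14$, that is, $\cos^2\varphi\ge15/28$ and $\sin^2\varphi\le13/28$. With $A=(35/12)^{1/2}$ and $B=(63/52)^{1/2}$, the bound~\eqref{eq:Gamma} yields
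\[
\Gamma\le A\sin\theta+B\cos\theta-B\le(A^2+B^2)^{1/2}-B<0.932.
\]
All three bounds are smaller than $(7/8)^{1/2}=0.935\ldots$
\end{proof}

We can now fix the parameters. Let
\[
\rho_0=\frac1{4C_1},\qquad\lambda_0=1-\frac{\rho_0^2}8,\qquad\tau_0=\frac{4\rho_0}{\sigma_0},
\]
where $\tau_0$ is defined only under Assumption~\ref{ass:flat}. These numbers depend only on $\Omega$. We distinguish two cases.
\begin{itemize}
\item[(A)] \emph{Classical scheme:} $\lambda=0$, Assumption~\ref{ass:flat} holds, and $\tau\le\tau_0$.
\item[(B)] \emph{Damped scheme:} $\lambda_0\le\lambda<1$, and $\tau>0$ is arbitrary.
\end{itemize}

\begin{lemma}\label{lem:coercive}
In both cases there is a $c>0$, depending only on $\Omega$, with the following property. For every $\zeta\ne1$ with $|\zeta|\le1$ there is a number $m_\zeta$ of modulus one such that
\[
\Re\bigl(m_\zeta(\kappa S_1+S_2)[q]\bigr)\ge c|q|_{|s|}^2\quad\text{for all }q\in Z.
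\]
\end{lemma}
\begin{proof}
If $\rho\le\rho_0$, take $m_\zeta=e^{-\ii\varphi}$. By~\eqref{eq:kappa}, \eqref{eq:rot} and~\eqref{eq:S}, the bound holds with $c=1/\sqrt2-1/2$.

Let $\rho>\rho_0$ and put $\omega=\arg\kappa+2\varphi$. We have
\[
(\kappa S_1+S_2)[q]=\kappa\|\curl Fq\|^2+\kappa s\|PFq\|^2+\|q\|^2+s\|q\|_{-1}^2,
\]
and the four coefficients have arguments in $[0,\omega]$. If $\omega<\pi$, the choice $m_\zeta=e^{-\ii\omega/2}$ therefore gives the constant $\cos(\omega/2)$. In case (B), the bounds~\eqref{eq:angles} and~\eqref{eq:kappa} show that
\[
\omega\le\pi-\rho_0/2+2(1-\lambda)/\rho_0\le\pi-\rho_0/4.
\]
In case (A) with $\alpha\le\pi/4$, we have $\omega=2\alpha+2\varphi\le7\alpha/2\le7\pi/8$.

There remains case (A) with $\alpha>\pi/4$. Then $\sigma=4|s|\ge4\rho_0/\tau\ge\sigma_0$, so Lemma~\ref{lem:large} gives $\beta(\sigma)^{-2}-1\le9/8$. By Lemmas~\ref{lem:sharp} and~\ref{lem:number},
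\[
\Re\bigl(m(\eta^2S_1+S_2)[q]\bigr)\ge\Bigl(1-\frac78\cdot\frac98\Bigr)|q|_\sigma^2\ge\frac1{64}|q|_{|s|}^2.
\]
We take $m_\zeta=m/|m|$ and recall that $|m|\le5\sqrt2$.
\end{proof}

\section{Stability of the consistent splitting schemes}\label{sec:stab}

In this section the constants depend only on $\Omega$ and $\lambda$, unless stated otherwise.

\begin{lemma}\label{lem:res}
In cases (A) and (B) there is a $c_0\in(0,1)$ such that $M(\zeta)$ is invertible on the open set
\[
\mathcal U=\{\zeta:\ |\zeta-\zeta_0|<c_0|1-\zeta_0|\text{ for some }|\zeta_0|\le1\}.
\]
On $\mathcal U$, the number $\tau|s|$ is comparable to $|1-\zeta|$, and the solution of~\eqref{eq:M} satisfies
\begin{equation}\label{eq:res}
\|u\|_{|s|}+[p]_{|s|}\le C\bigl(\|f\|_{|s|,*}+[g]_{|s|}\bigr).
\end{equation}
If $f\in L^2(\Omega)^d$, $g\in Z^1$ and $N=\|f\|+\|\nabla g\|$, then also
\begin{equation}\label{eq:res2}
|s|\,\|u\|+|s|^{1/2}\|\nabla u\|\le CN,\qquad\|p-\Phi f-g\|\le C\bigl(|s|^{-1/2}+|s|^{-1/8}\bigr)N.
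\end{equation}
\end{lemma}
\begin{proof}
Let first $|\zeta|\le1$, $\zeta\ne1$. By~\eqref{eq:rot}, there is a unique $w\in V^0$ with $a_1^s(w,v)=\langle f+\nabla g,v\rangle$ for all $v\in V^0$, and $\|w\|_{|s|}$ is bounded by the right-hand side of~\eqref{eq:res}. The first equation of~\eqref{eq:TP} holds if and only if, with $q=\dv u$,
\[
u=w+Fq,\qquad(p,q')=S_1(q,q')+a_1^s(w,Rq')-\langle f+\nabla g,Rq'\rangle\quad\text{for all }q'\in Z.
\]
The second equation then becomes the Steklov--Poincar\'e equation
\[
(\kappa S_1+S_2)(q,q')=(g,q')+\kappa\langle f+\nabla g,Rq'\rangle-\kappa a_1^s(w,Rq')\quad\text{for all }q'\in Z.
\]
By Lemma~\ref{lem:coercive} and the Lax--Milgram lemma, it has a unique solution. By~\eqref{eq:bog} and~\eqref{eq:easy}, the norm $|q|_{|s|}$ is bounded by the right-hand side of~\eqref{eq:res}. This gives the estimate for $u$. The estimate for $p$ follows from the first equation of~\eqref{eq:TP} and Lemma~\ref{lem:beta}.

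Now let $|\zeta-\zeta_0|<c_0|1-\zeta_0|$ with $|\zeta_0|\le1$, and put $\sigma=|s(\zeta_0)|$. For small $c_0$ we have
\[
|s(\zeta)-s(\zeta_0)|\le Cc_0\sigma,\qquad|\kappa(\zeta)-\kappa(\zeta_0)|\le Cc_0.
\]
Moreover, $\|u\|_{\sigma,*}+[\Phi u]_\sigma\le2\sigma^{-1}\|u\|_\sigma$. Thus $M(\zeta)-M(\zeta_0)$ has norm at most $Cc_0$ in the norms of~\eqref{eq:res} at $\zeta_0$. For small $c_0$, a Neumann series extends the invertibility and~\eqref{eq:res} to $\mathcal U$. The comparison of $\tau|s|$ with $|1-\zeta|$ extends from~\eqref{eq:angles}.

The velocity bound in~\eqref{eq:res2} holds since $\|f\|_{|s|,*}+[g]_{|s|}\le|s|^{-1/2}N$. For $r=p-\Phi f-g$, the first equation of~\eqref{eq:TP} reads
\[
(r,\dv v)=(\curl u,\curl v)+(su-f,Pv).
\]
Hence $|(r,\dv v)|\le CN(|s|^{-1/2}\|\nabla v\|+\|Pv\|)$. We conclude by applying Lemma~\ref{lem:lift} with $q=r$ and $\varepsilon=|s|^{-1/2}$.
\end{proof}

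We return to the time domain by the contour technique known from convolution quadrature~\cite{Lubich}.

\begin{lemma}\label{lem:kernel}
Consider~\eqref{eq:scheme} in case (A) or (B), with vanishing starting values. Let $f^k\in L^2(\Omega)^d$ and $g^k,h^k\in Z^1$, and put $N^k=\|f^k\|+\|\nabla g^k\|+\|\nabla h^k\|$. Then
\begin{equation}\label{eq:k1}
\begin{gathered}
\|u^n\|\le C\tau\sum_{k=2}^nN^k,\qquad\|\nabla u^n\|\le C\tau\sum_{k=2}^nt_{n-k+1}^{-1/2}N^k,\\
\|p^n\|\le CN^n+C\tau\sum_{k=2}^n\bigl(t_{n-k+1}^{-1/2}+t_{n-k+1}^{-7/8}\bigr)N^k.
\end{gathered}
\end{equation}
If instead $f^k\in V^*$ and $g^k=h^k=0$, then
\begin{equation}\label{eq:k2}
\|\nabla u^n\|+\frac{\|p^n\|}{1+\tau^{-1/2}}\le C\sum_{k=2}^n\|f^k\|_{V^*},\qquad\sum_{k=2}^n\|\nabla u^k\|^2\le C\sum_{k=2}^n\|f^k\|_{V^*}^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $K=\sum_nK_n\zeta^n$ be an operator-valued holomorphic function on $\mathcal U$ with $\|K(\zeta)\|\le|s|^{-\gamma}$ for some $\gamma\in[0,1]$. For small fixed $c\in(0,1)$, the curve
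\[
\zeta(\theta)=\exp\Bigl(\ii\theta+c|\theta|-\frac1{n+1}\Bigr),\qquad|\theta|\le\pi,
\]
lies in $\mathcal U$ together with its interior. The exponent has modulus at least $1/(2n+2)$, so $|s|^{-1}\le Ct_{n+1}$ on the curve. Cauchy's formula gives
\begin{equation}\label{eq:Kn}
\|K_n\|\le Ct_{n+1}^\gamma\int_{-\pi}^\pi e^{-cn|\theta|}\,\mathrm d\theta\le C\tau\,t_{n+1}^{\gamma-1}.
\end{equation}
A bound by a sum of such powers is treated in the same way.

The term $h$ changes the data of~\eqref{eq:M} into $(f-\nabla H,g+H)$, where $H=h/(1-\lambda\zeta)$. This leaves $\Phi f+g$ unchanged, and $1/(1-\lambda\zeta)$ is bounded on $\mathcal U$ for small $c_0$. Hence~\eqref{eq:res2} remains valid with $\|\nabla h\|$ added to $N$.

The function $M^{-1}$ is holomorphic on $\mathcal U$. The solution of the recursion is the convolution of its Taylor coefficients with the data. We apply~\eqref{eq:Kn} to the maps from $(f,g,h)$ to $u$, to $\nabla u$ and to $p-\Phi f-g$. This proves~\eqref{eq:k1}.

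If $g=h=0$, then~\eqref{eq:res} and~\eqref{eq:easy} give $\|\nabla u\|+\|p\|/(1+\tau^{-1/2})\le C\|f\|_{V^*}$ on $\mathcal U$. The first bound in~\eqref{eq:k2} follows from~\eqref{eq:Kn} with $\gamma=0$. For the second, set $f^k=0$ for $k>n$ and use Parseval's identity on circles whose radii increase to one.
\end{proof}

\begin{theorem}\label{thm:stab}
Consider the scheme~\eqref{eq:scheme} with $g^n=h^n=0$, in case (A) or (B), and put
\[
I_0=\|u^0\|+\|u^1\|+\tau\|\nabla p^0\|+\tau\|\nabla p^1\|.
\]
Then, for all $n\ge2$ and with $C$ depending only on $\Omega$ and $\lambda$,
\[
\|u^n\|\le C\Bigl(I_0+\tau\sum_{k=2}^n\|f^k\|\Bigr),\qquad
\|\nabla u^n\|\le C\Bigl(t_n^{-1/2}I_0+\tau\sum_{k=2}^nt_{n-k+1}^{-1/2}\|f^k\|\Bigr).
\]
Under Assumption~\ref{ass:flat}, the classical scheme satisfies these bounds for every $\tau>0$ and all $t_n\le T$, with $C$ depending only on $\Omega$ and $T$.
\end{theorem}
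\begin{proof}
The starting values occur only in the equations for $n=2$ and $n=3$. We move them into $f^n$, $g^n$ and $h^n$. This gives a recursion with vanishing starting values, in which $N^2$ and $N^3$ have increased by at most $CI_0/\tau$. The bounds now follow from~\eqref{eq:k1}.

For the last statement it remains to consider $\tau_0<\tau\le T$. Then there are at most $T/\tau_0$ steps. Each step bounds $\|\nabla u^n\|+\|p^n\|$ by $\|f^n\|$ and the $L^2$ norms of the two preceding velocities and pressures. The constant in this bound depends only on $\Omega$, $\tau_0$ and $T$.
\end{proof}

\section{Second-order convergence for the Navier--Stokes equations}\label{sec:NS}

We make the following assumption on the exact solution and the starting values.

\begin{assumption}\label{ass:reg}
The dimension is $d\in\{2,3\}$, and~\eqref{eq:NS} has a solution on $[0,T]$ with
\[
u\in C^3([0,T];L^2(\Omega)^d)\cap C^2([0,T];V^0),\qquad p\in C^2([0,T];Z^1),
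\]
and $\sup_t(\|u(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^3})<\infty$. For $j=0,1$ one has $u^j\in V$ and
\[
\tau^{-1}\|u^j-u(t_j)\|+\|\nabla(u^j-u(t_j))\|+\|\nabla(p^j-p(t_j))\|\le C_s\tau^2.
\]
\end{assumption}

\begin{theorem}\label{thm:conv}
Let Assumptions~\ref{ass:lip} and~\ref{ass:reg} hold. Suppose that either $\lambda=0$ and Assumption~\ref{ass:flat} holds, or $\lambda_0\le\lambda<1$. Then there are $\tau_1,C>0$ such that, for $\tau\le\tau_1$, the scheme~\eqref{eq:scheme}, \eqref{eq:conv} with $g^n=h^n=0$ satisfies
\[
\max_{t_n\le T}\bigl(\|u^n-u(t_n)\|_{H^1}+\|p^n-p(t_n)\|\bigr)\le C\tau^2.
\]
The constants depend only on $\Omega$, $\lambda$, $T$, $C_s$ and the norms of $(u,p)$ in Assumption~\ref{ass:reg}. The same result holds for the Stokes equations.
\end{theorem}
\begin{proof}
We take $\tau\le1$, and also $\tau\le\tau_0$ if $\lambda=0$. Define the errors
\[
e^n=u^n-u(t_n),\qquad r^n=p^n-p(t_n),\qquad r_*^n=p_*^n-p(t_n).
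\]
Put $e_*^n=2e^{n-1}-e^{n-2}$ and $U^n=2u(t_{n-1})-u(t_{n-2})$. Since $u(t)\in V^0$, we have $\Phi u(t)=0$. The errors therefore solve~\eqref{eq:scheme} with
\[
g^n=0,\qquad h^n=-p(t_n)+2p(t_{n-1})-p(t_{n-2}),
\]
and with the source $f_1^n+f_2^n$, where $f_2^n=-(e_*^n\cdot\nabla)e_*^n$ and
\begin{align*}
f_1^n={}&\partial_tu(t_n)-Du(t_n)+(u(t_n)\cdot\nabla)u(t_n)-(U^n\cdot\nabla)U^n\\
&-(U^n\cdot\nabla)e_*^n-(e_*^n\cdot\nabla)U^n.
\end{align*}
Let $E_n=\|\nabla e^n\|$. Taylor's formula and the embedding $V\subset L^6(\Omega)^d$ give
\begin{equation}\label{eq:defects}
\|f_1^n\|+\|\nabla h^n\|\le C(\tau^2+E_{n-1}+E_{n-2}),\qquad\|f_2^n\|_{V^*}\le C(E_{n-1}+E_{n-2})^2.
\end{equation}
We move the starting errors into the data as in the proof of Theorem~\ref{thm:stab}. This adds at most $C\tau^2$ to $N^2$ and $N^3$. By linearity, we may apply~\eqref{eq:k2} to the source $f_2$ and~\eqref{eq:k1} to the remaining data.

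Let $n\ge2$ and $t_n\le T$, and suppose that $E_k\le\tau$ for all $k<n$. Then $\|f_2^k\|_{V^*}\le C\tau(E_{k-1}+E_{k-2})$ for $k\le n$. As $1\le T^{1/2}t_i^{-1/2}$ for $1\le i\le n$, we obtain
\[
E_j\le C\tau^2+C\tau\sum_{k=2}^jt_{j-k+1}^{-1/2}(E_{k-1}+E_{k-2}),\qquad0\le j\le n.
\]
For $\gamma>0$ one has $\tau\sum_{i\ge1}t_i^{-1/2}e^{-\gamma t_i}\le(\pi/\gamma)^{1/2}$. Hence $W=\max_{j\le n}e^{-\gamma t_j}E_j$ satisfies
\[
W\le C\tau^2+2C(\pi/\gamma)^{1/2}W.
\]
Choosing $\gamma$ large gives $E_n\le C_2\tau^2$, with $C_2\ge C_s$ independent of $n$ and $\tau$. If $\tau\le1/C_2$, then $E_n\le\tau$, and also $E_0,E_1\le\tau$. The velocity estimate follows by induction.

By~\eqref{eq:defects}, we now have $N^k\le C\tau^2$ and $\|f_2^k\|_{V^*}\le C\tau^4$. The kernels in~\eqref{eq:k1} are integrable on $(0,T)$, so
\[
\|r^n\|\le C\tau^2+C\tau^{-1/2}\,\frac T\tau\,\tau^4\le C\tau^2.
\]
For the Stokes equations, the convection terms are omitted from the argument.
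\end{proof}

\end{document}
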